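\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sS}{\mathscr{S}}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\Cell}{Cell}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Geometric Dominating-Set and Set-Cover via Local-Search:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De and Lahiri showed that local search gives a $(1+\varepsilon)$-approximation in
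$n^{O(1/\varepsilon^2)}$ time for two problems in the plane: minimum dominating-set for homothets
of a convex object, and minimum set-cover by convex pseudodisks. Their proof, like those of the
more general results now known, builds a planar graph by repeatedly reshaping the objects.

We prove both theorems without changing any object. The graph comes from a Voronoi diagram whose
distance function is measured by one shape outside an object and by another inside it. To analyze
it, we shrink a test shape to a point and let it grow again inside an object. The proof needs no
general-position assumption, and it quotes only the Hanani--Tutte theorem and the planar separator
theorem.
\end{abstract}

\section{Introduction}

\subsection{Problems Studied}
Let $\sS$ be a family of $n$ convex objects in the plane. The \emph{dominating-set} problem asks for
a smallest subfamily such that every member of $\sS$ meets one of its objects. In the
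\emph{set-cover} problem we are also given a finite set $\cP$ of points in the union of $\sS$, and
we ask for a smallest subfamily whose union contains $\cP$. To treat the problems together, call the
members of $\sS$ in the first, and the points of $\cP$ in the second, \emph{demands}. An object
\emph{serves} the demands that it meets, and a subfamily is \emph{feasible} if it serves them all.

\subsection{Local Search}
Local search keeps a feasible solution and, for as long as it can, trades a few of its objects for
fewer. Chan and Har-Peled~\cite{CH} and Mustafa and Ray~\cite{MR} showed that the outcome is nearly
optimal whenever there is a suitable planar graph on the objects of the local and the optimal
solutions. All the geometry lies in constructing this graph, and this is the step that we simplify.

\subsection{Our Results}
We give new proofs of the two main theorems of De and Lahiri~\cite{DL}.

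\begin{theorem}\label{thm:dom}
For every $\varepsilon>0$, local search finds a $(1+\varepsilon)$-approximate minimum
dominating-set of $n$ homothets of a planar convex object in time $n^{O(1/\varepsilon^2)}$.
\end{theorem}

\begin{theorem}\label{thm:cover}
For every $\varepsilon>0$, local search finds a $(1+\varepsilon)$-approximate minimum cover of a
planar point set by members of a family of $n$ convex pseudodisks in time $n^{O(1/\varepsilon^2)}$.
\end{theorem}

Here is the idea for homothets, none of which contains another. Take a homothet that touches an
object $S$. Shrink it to a point of contact, and then let that point grow, through homothets, until
it fills $S$. Watch the objects that \emph{meet} the moving shape while it shrinks, and those that
\emph{contain} it while it grows. This set can only lose members, and in the end only $S$ is left.
So the center of the shape traces a curve along which no object overtakes $S$, and such curves are
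all that a Voronoi argument needs. For pseudodisks the point grows into a vertical chord of $S$
instead, and the chord then slides to a position where no other object contains it.

\subsection{Related Works}
\textbf{Dominating-Set:}
Gibson and Pirwani~\cite{GP} handled disks with an additively weighted Voronoi diagram, and their
argument is the model for ours. De and Lahiri~\cite{DL} extended it to centrally symmetric
homothets. For other homothets they first cut the two solutions into interior-disjoint convex
pieces, using two decomposition lemmas and a three-step construction, and then take the
convex-distance Voronoi diagram of the pieces. Our distance function for homothets combines two
known ones. Outside an object it is the convex distance used in~\cite{DL}. Inside, it is the
weighted distance with which Cardinal and Korman~\cite{CK} color homothets; they too set nested
objects aside. Using both at once makes the decomposition unnecessary.

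\textbf{Set-Cover:}
The proof for convex pseudodisks in~\cite{DL} rests on the same decomposition. Basu Roy,
Govindarajan, Raman and Ray~\cite{BGRR} solved both problems for all non-piercing regions, by
rerouting boundaries around lenses. Raman and Ray~\cite{RR} reroute them around cells of the
arrangement, and obtain \emph{planar supports} for intersection hypergraphs of such regions. Apart
from degenerate positions, our Lemmas~\ref{lem:dom} and~\ref{lem:cover} are special cases of their
theorem. Later constructions of supports modify a host graph~\cite{RS} or sweep the
arrangement~\cite{DGRR}, and the recent extension to bounded piercing~\cite{BRR} invokes~\cite{RR}.
These works allow non-convex regions, which we do not. In exchange, we have no sequence of modified
arrangements and no invariant to maintain along it.

Several ingredients of our proof have been used before. Karavelas and Yvinec~\cite{KY} studied the
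Voronoi diagram of smooth convex pseudodisks under the signed Euclidean distance, by means of
maximal disks and the medial axis. Our vertical chords are a simpler substitute for their disks.
Keszegh~\cite{K} proves Delaunay graphs of pseudodisks planar using shrinking, private points and
the Hanani--Tutte theorem. Browne and Chang~\cite{BC} obtain supports for balls in graphs by
contracting Voronoi cells. What we have not seen elsewhere is the use of different shapes outside
and inside an object, and the argument with chords in Section~\ref{sec:cover}.

\subsection{Organization}
Section~\ref{sec:alg} recalls the algorithm and the standard reduction of both theorems to a
locality condition. Section~\ref{sec:tool} proves the Voronoi lemma that is common to both.
Sections~\ref{sec:dom} and~\ref{sec:cover} apply it to homothets and to pseudodisks, respectively.

\subsection{Notation and Preliminaries}
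An \emph{object} is a compact convex subset $S$ of $\IR^2$ with nonempty interior $\interior S$; its
boundary is $\partial S$. A \emph{homothet} of $C$ is a set $c+\lambda C$ with $\lambda>0$. As
in~\cite{DL}, objects are \emph{pseudodisks} if the boundaries of any two of them meet at most
twice. We allow a meeting to be an arc as well as a point, so we require only that
$\partial S\cap\partial T$ have at most two connected components. Two objects are \emph{nested} if
one contains the other. A set of vertices of a graph is \emph{connected} if it is empty or induces
a connected subgraph.

The Hanani--Tutte theorem~\cite{H,T} says that a graph is planar if it has a drawing in which any
two edges without a common end cross an even number of times. We need it only when such edges are
drawn as \emph{disjoint} curves. The curves may then be arbitrary, since they stay disjoint when
replaced by nearby polygonal arcs in general position.

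\section{Local-Search Algorithm}\label{sec:alg}
The algorithm is that of~\cite{MR,DL}. It has an integer parameter $b$.
\begin{enumerate}
\item Start with any feasible $\cA\subseteq\sS$.
\item While there are $\cX\subseteq\cA$ and $\cY\subseteq\sS$ with $|\cY|<|\cX|\le b$ such that
$(\cA\setminus\cX)\cup\cY$ is feasible, replace $\cA$ by this family.
\item Output $\cA$.
\end{enumerate}
There are at most $n$ rounds, and each tries $n^{O(b)}$ exchanges. In set-cover, points that lie in
the same objects are interchangeable, and the arrangement of the objects has complexity $O(n^2)$.
So once the input is read we may assume that there are $O(n^2)$ demands, and the running time is
$n^{O(b)}$.

\subsection{Analysis of Approximation}
The following two lemmas are proved in Sections~\ref{sec:dom} and~\ref{sec:cover}.

\begin{lemma}[Locality Condition for Dominating-Set]\label{lem:dom}
Every finite family $\cF$ of homothets of an object $C$ is the vertex set of a planar graph in
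which, for every homothet $Q$ of $C$, the objects meeting $Q$ form a connected set.
\end{lemma}

\begin{lemma}[Locality Condition for Set-Cover]\label{lem:cover}
Every finite family $\cF$ of convex pseudodisks is the vertex set of a planar graph in which, for
every point $p$, the objects containing $p$ form a connected set.
\end{lemma}

From here the argument is that of~\cite{CH,MR}. It uses the separator theorem in the following
form, in which $\cZ$ is the set of boundary vertices of a division into regions of size at most $b$.

\begin{theorem}[Frederickson~\cite{F}]\label{thm:sep}
There is a constant $\kappa$ such that, for every integer $b\ge1$, the vertices of any $m$-vertex
planar graph can be partitioned into sets $\cZ,\cV_1,\dots,\cV_k$ with the following properties.
Each $\cV_i$ has at most $b$ vertices, the set $N(\cV_i)$ of its neighbors outside $\cV_i$ lies in
$\cZ$, and $|\cZ|+\sum_i|N(\cV_i)|\le \kappa m/\sqrt b$.
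\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:dom} and~\ref{thm:cover}]
Assume $\varepsilon\le1$ and take $b=\lceil(3\kappa/\varepsilon)^2\rceil$. Let $\cA$ be the output
and $\cO$ an optimal solution, and put $\cA'=\cA\setminus\cO$ and $\cO'=\cO\setminus\cA$. Apply
Theorem~\ref{thm:sep} to the graph that Lemma~\ref{lem:dom} or~\ref{lem:cover} gives on
$\cA'\cup\cO'$, and let
\[
\cX_i=\cA'\cap\cV_i,\qquad \cY_i=\cO'\cap\bigl(\cV_i\cup N(\cV_i)\bigr).
\]
The family $(\cA\setminus\cX_i)\cup\cY_i$ is feasible. Indeed, take a demand not served by
$\cA\setminus\cX_i$. It is not served by $\cA\cap\cO$, so it has servers in both $\cA'$ and $\cO'$.
Its servers form a connected set, so some edge joins a server in $\cA'$ to a server in $\cO'$. The
former lies in $\cX_i$, and hence the latter lies in $\cY_i$.

Since the algorithm stopped, $|\cX_i|\le|\cY_i|$ for all $i$. Summing,
\[
|\cA'|\le|\cZ|+\sum_i|\cY_i|\le|\cO'|+|\cZ|+\sum_i|N(\cV_i)|
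\le|\cO'|+\frac{\varepsilon}{3}\bigl(|\cA'|+|\cO'|\bigr).
\]
Thus $|\cA'|\le\frac{3+\varepsilon}{3-\varepsilon}|\cO'|\le(1+\varepsilon)|\cO'|$, and so
$|\cA|\le(1+\varepsilon)|\cO|$.
\end{proof}

\section{A Tool for Constructing Planar Graphs}\label{sec:tool}
Let $\cF$ be a finite family of objects. Fix an object $C$ with the origin in its interior. Let $K$
be either $C$ itself or the vertical segment from $(0,-1)$ to $(0,1)$. In the second case, assume
that no member of $\cF$ has a vertical segment in its boundary.

\begin{definition}
A \emph{probe} is a pair $(p,r)\in\IR^2\times\IR$, and $p$ is its \emph{center}. If $r\ge0$, it is
an \emph{outer} probe, pictured as $p+rC$, and a set \emph{hits} it by meeting $p+rC$. If $r\le0$,
it is an \emph{inner} probe, pictured as $p+|r|K$, and a set \emph{hits} it by containing $p+|r|K$.
For $r=0$ the two rules agree.
\end{definition}

Define the \emph{distance} $d_S(p)$ from $p$ to $S\in\cF$ as the least $r$ such that $S$ hits
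$(p,r)$. It is negative inside $S$. We have
\begin{equation}\label{eq:hit}
S\text{ hits }(p,r)\iff d_S(p)\le r,\qquad\quad
\interior S\text{ hits }(p,r)\iff d_S(p)<r.
\end{equation}
The first equivalence is clear. For $r>0$, the second holds because $\interior S$ meets $p+rC$
exactly when $S$ meets the interior of $p+rC$. For $r\le0$, it holds because $p+|r|K$ lies in
$\interior S$ exactly when it can be enlarged about $p$ within $S$; this is where vertical boundary
segments must be excluded. The probes hit by $S$ form a closed set and those hit by $\interior S$
form an open set, so~\eqref{eq:hit} shows that $d_S$ is continuous.

\begin{definition}
A \emph{route} is a continuous motion of a probe during which no member of $\cF$, and no interior of
a member, goes from not hitting the probe to hitting it. An inner probe is \emph{tight} for $S$ if
it is contained in $S$ but not in $\interior S$.
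\end{definition}

Shrinking an outer probe through a decreasing family of sets is a route. So is growing an inner
probe through an increasing family.

\begin{lemma}\label{lem:tool}
Suppose that each $S\in\cF$ has a probe, its \emph{home}, which is hit by $S$ and by no other member
of $\cF$, and that every inner probe tight for $S$ has a route to this home. Then $\cF$ is the
vertex set of a planar graph $\cG$ in which the objects hitting any given probe form a connected
set.
\end{lemma}

\begin{proof}
\textbf{Step 1: Curves.}
Let $c_S$ be the center of the home of $S$. For every point $p$, the probe $(p,d_S(p))$ has a route
to this home. Indeed, if it is an inner probe, then it is tight by~\eqref{eq:hit}. Otherwise it
touches $S$ at a point $q\in\partial S$, and we first shrink it homothetically to $q$, which is a
tight inner probe.

The object $S$ hits the probe at the end of this route, and $\interior S$ does not hit it at the
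start. So the same is true throughout, and the probe always has the form $(q,d_S(q))$. Call the curve
traced by its center the \emph{$S$-curve} from $p$. It ends at $c_S$, and by~\eqref{eq:hit} it has
the following property.
\begin{itemize}
\item[$(*)$] For every $T\ne S$, each of the inequalities $d_T\le d_S$ and $d_T<d_S$, once false
along the curve, stays false. Both are false at $c_S$.
\end{itemize}

\textbf{Step 2: The graph.}
Number the objects. At each point, rank them by increasing distance, breaking ties by number, and
let $\Cell(S)$ be the set of points where $S$ ranks first. Then $c_S\in\Cell(S)$. By $(*)$, no object
overtakes $S$ in the ranking along an $S$-curve. In particular, an $S$-curve that starts in
$\Cell(S)$ stays there.

Join $S$ and $T$ in $\cG$ if $\Cell(S)\cup\Cell(T)$ contains a curve from $c_S$ to $c_T$, and draw
the edge as such a curve. The cells are disjoint, so edges without a common end are disjoint. By
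the Hanani--Tutte theorem, $\cG$ is planar.

\textbf{Step 3: The nearest objects are connected.}
Let $\cM(p)$ be the set of objects at minimum distance from $p$. Suppose that $S\in\cM(p)$ does not
rank first at $p$, and follow the $S$-curve from $p$. By $(*)$, no object is ever strictly nearer
than $S$. So $T$ is ahead of $S$ exactly when $T$ has a smaller number and $d_T=d_S$, which is a
closed condition. Hence the curve has a last point $q$ outside $\Cell(S)$, say $q\in\Cell(T)$.

The rest of the curve, together with the $T$-curve from $q$, shows that $ST$ is an edge. Since $T$ is
ahead of $S$ at $q$, it is ahead at $p$, and so $T\in\cM(p)$. Thus every member of $\cM(p)$ except
the first has a neighbor in $\cM(p)$ that ranks ahead of it, and $\cM(p)$ is connected.

\textbf{Step 4: The objects hitting $(p,r)$ are connected.}
Let $S\notin\cM(p)$ hit $(p,r)$, and let $q$ be the first point on the $S$-curve from $p$ with
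$S\in\cM(q)$. By $(*)$ and the finiteness of $\cF$, some one object $T$ is strictly nearer than $S$
at all earlier points. So $d_T(p)<d_S(p)$, and $T\in\cM(q)$ by continuity. Every $U\in\cM(q)$ has
$d_U(q)=d_S(q)$, and hence $d_U(p)\le d_S(p)\le r$ by $(*)$.

By Step 3, then, $\cM(q)$ links $S$ to an object strictly nearer to $p$, using only objects that hit
$(p,r)$. Repeating this links $S$ to the connected set $\cM(p)$, whose members also hit $(p,r)$.
\end{proof}

\section{Dominating-Set for Homothetic Convex Objects}\label{sec:dom}

\begin{proof}[Proof of Lemma~\ref{lem:dom}]
Translate $C$ so that the origin is in its interior, and take $K=C$. We apply Lemma~\ref{lem:tool}
to the family $\cF_0$ of inclusion-maximal members of $\cF$. The home of $S\in\cF_0$ is $S$ itself,
viewed as an inner probe; no other member of $\cF_0$ contains it. If $B\subseteq S$ is an inner
probe, then the sets $(1-t)B+tS$, for $0\le t\le1$, are inner probes that grow from $B$ to $S$.
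This is a route.

Every homothet $Q$ is an outer probe, so we obtain a planar graph on $\cF_0$ in which the objects
meeting $Q$ form a connected set. Attach each $S\in\cF\setminus\cF_0$ as a leaf to a member of
$\cF_0$ that contains it. The graph stays planar, and whenever $S$ meets $Q$, so does its neighbor.
\end{proof}

This completes the proof of Theorem~\ref{thm:dom}.

\section{Geometric Set-Cover for Convex Pseudodisks}\label{sec:cover}
Rotate the plane so that no member of $\cF$ has a vertical segment in its boundary; only countably
many directions have to be avoided. Let $K$ be the vertical segment, and let $C$ be arbitrary. The
inner probes are now the vertical segments and the points.

Let $I_S$ be the projection of $S$ to the $x$-axis. For $x\in I_S$, let $S(x)$ be the \emph{chord}
in which the vertical line at $x$ meets $S$. Its endpoints are its only points on $\partial S$, and
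they depend continuously on $x$. The pseudodisk property enters only through the next claim.

\begin{claim}\label{cl:int}
Let $S,T\in\cF$ not be nested, and let $X$ be $T$ or $\interior T$. Then
$\{x\in I_S: S(x)\not\subseteq X\}$ is an interval.
\end{claim}

\begin{proof}
If $S$ and $T$ have disjoint interiors, this set contains the interior of $I_S$. Otherwise
$\partial S$ has a point in $\interior T$, because $T\not\subseteq S$, and a point outside $T$,
because $S\not\subseteq T$. Now $\partial S\setminus\partial T$ consists of at most two open arcs, so
one lies in $\interior T$ and the other lies outside $T$. Hence $\partial S\setminus X$ is an arc. As
$X$ is convex, $S(x)\not\subseteq X$ exactly when an endpoint of $S(x)$ is on this arc. So the set in
question is the projection of an arc.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Among the inclusion-maximal members of $\cF$, choose a minimal subfamily $\cF_0$ such that every
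chord of every member of $\cF$ lies in some member of $\cF_0$.

\textbf{Step 1: The graph on $\cF_0$.}
By minimality, each $S\in\cF_0$ has a chord $S(x_0)$ that lies in no other member of $\cF_0$. This
chord is the home of $S$. Given an inner probe tight for $S$, first grow it into the chord $S(x)$
that contains it. Then slide this chord by moving $x$ monotonically to $x_0$.

The slide is a route for $\cF_0$. Indeed, $S$ always contains the chord and $\interior S$ never
does. If $X$ is another member of $\cF_0$ or its interior, then by Claim~\ref{cl:int} the positions
where $X$ does not contain the chord form an interval. This interval includes $x_0$, so once the
chord leaves $X$ it never returns. Lemma~\ref{lem:tool} now gives a planar graph $\cG$ on $\cF_0$ in
which the objects containing any given point or vertical segment form a connected set.

\textbf{Step 2: The other objects.}
We show that each $S\in\cF\setminus\cF_0$ lies in one member of $\cF_0$, or in the union of two that
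are adjacent in $\cG$. Suppose that it lies in no single member. Then it is nested with none, as the
members of $\cF_0$ are maximal.

Call $T\in\cF_0$ a \emph{left cover} at $x$ if it contains all chords $S(x')$ with $x'\le x$, and a
\emph{right cover} at $x$ if it contains all those with $x'\ge x$. By Claim~\ref{cl:int}, every
member that contains $S(x)$ is a left or a right cover at $x$. So $I_S$ is the union of the set of
positions that have a left cover and the set of positions that have a right cover. Both sets are
closed, and they contain the left and the right end of $I_S$, respectively. Hence some $x$ belongs
to both.

The members of $\cF_0$ containing this chord $S(x)$ form a connected set. Each is a left or a right
cover at $x$, none is both, and both kinds occur. So an edge of $\cG$ joins a left cover $T$ to a
right cover $T'$, and $S\subseteq T\cup T'$.

Finally, join each $S\in\cF\setminus\cF_0$ to the one or two objects just found. This adds leaves,
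and paths of length two that can be drawn alongside edges of $\cG$, so the graph stays planar.
Every point of $S$ lies in a neighbor of $S$ in $\cF_0$. Therefore the objects containing any given
point still form a connected set.
\end{proof}

This completes the proof of Theorem~\ref{thm:cover}.

\section{Concluding Remarks}
Both approximation schemes follow from Lemma~\ref{lem:tool}, and they differ only in the shape that
grows inside an object. Since $C$ was arbitrary in Section~\ref{sec:cover}, that proof gives a
little more: for any convex pseudodisks and any object $C$, there is one planar graph in which the
pseudodisks meeting each homothet of $C$ form a connected set. Convexity is used throughout. It
would be interesting to know whether a suitable choice of probes gives an equally short proof of the
theorem of Raman and Ray~\cite{RR} for general non-piercing regions.

\end{document}
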